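\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Prime Factors of Differences of Singular Moduli]{The Number of Prime Factors of a Difference of Singular Moduli}
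\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j_1, j_2$ be singular moduli of discriminants $d_1, d_2$ with different CM fields, and let $\varphi_m$ be the $m$th modular polynomial. Li proved that the norm of $\varphi_m(j_1,j_2)$ has at least one prime factor. We show that it has $(m^2d_1d_2)^{1/2+o(1)}$ distinct prime factors, uniformly in all three parameters. In the setting of Gross and Zagier we find the exact order of magnitude. The proofs use the half-dimensional sieve and the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $z_1, z_2$ be CM points in the upper half-plane, of discriminants $d_1, d_2<0$ that need not be fundamental. Put $j_i := j(z_i)$ and $K_i := \Qb(\sqrt{d_i})$, and let $E_i$ be an elliptic curve with invariant $j_i$. The compositum of the two ring class fields is $H := K_1K_2(j_1,j_2)$. For $m \ge 1$, the modular polynomial $\varphi_m$ has integer coefficients and is determined by
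\begin{equation}\label{eq:modpol}
\varphi_m(j(z), j(z')) = \prod_{ad = m,\ 0 \le b < d} \Big( j(z) - j\Big(\frac{az'+b}{d}\Big)\Big).
\end{equation}
We study the integer
$$
N := |\Nm_{H/\Qb}\, \varphi_m(j_1,j_2)|.
$$
Its prime factors are the characteristics in which $E_1$ and $E_2$ acquire $m$-isogenous reductions.

For $N \ne 0$, Li \cite[Theorem 1.1]{Li} bounded $\log N$ from below by a positive multiple, depending on $\epsilon$, of the number of conjugates of $(z_1,z_2)$ within distance $\epsilon$ of the $m$th Hecke correspondence. He deduced that $\omega(N) \ge 1$, where $\omega$ counts distinct prime factors. Our main result gives the true growth exponent of both $\log N$ and $\omega(N)$ whenever $K_1 \neq K_2$. In that case $E_1$ and $E_2$ are not isogenous, so $N \ne 0$.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is an effective constant $X_0$ with the following property. If $K_1 \ne K_2$ and $X := m\sqrt{d_1d_2} \ge X_0$, then
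\begin{equation}\label{eq:main}
X^{1-\epsilon} \le \omega(N) \le \frac{\log N}{\log 2} \le X^{1+\epsilon}.
\end{equation}
\end{thm}

\begin{rmk}\label{rmk:zero}
The lower bounds in this paper use the following theorem of OpenAI \cite[Theorem 1.1]{OAI}:
\begin{equation}\label{eq:qrh}
\text{no Dirichlet $L$-function vanishes in the half-plane } \Re s > 7/8 .
\end{equation}
That paper is a recent preprint, accompanied by a Lean formalization, so we isolate its role. In Theorem \ref{thm:main} it serves only to verify, for some $A = A(\epsilon)$, the much weaker condition
\begin{equation}\label{eq:Z}\tag{$\mathrm{Z}_A$}
\frac{\zeta_{K_1K_2}(s)}{\zeta(s)} \ne 0 \quad\text{ for } \Re s \ge 1 - \frac{A \log\log X}{\log X},\quad |\Im s| \le (\log X)^5 .
\end{equation}
Independently of \cite{OAI}, we prove \eqref{eq:main} for all large $X$ satisfying \eqref{eq:Z}. By the classical zero-free region, this covers fixed fields $K_1, K_2$, with $m$ and the conductors arbitrary. By the density theorem \cite[Theorem 12.2]{Mon}, it also covers all $X \in [Y,2Y]$, unless $K_1K_2$ contains one of $(\log Y)^{O_\epsilon(1)}$ exceptional quadratic fields.
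\end{rmk}

Li's work followed that of Habegger \cite{Hab} and of Bilu, Habegger and K\"uhne \cite{BHK} on singular moduli that are units. For $m=1$ and a \emph{fixed} $j_2$, Cai \cite{Cai} gave an effective lower bound for $N$. Also for fixed $j_2$, Herrero, Menares and Rivera-Letelier \cite{HMR} proved that $j_1-j_2$ is an $S$-unit only finitely often. Their proof is not effective, and Campagna \cite{Cam} obtained effective bounds for certain sets $S$. For different CM fields, Theorem \ref{thm:main} immediately gives an effective bound in which everything may vary.

\begin{cor}
Let $S$ be a finite non-empty set of primes. If $K_1 \ne K_2$ and $\varphi_m(j_1,j_2)$ is an $S$-unit, then $m^2d_1d_2 \ll_\epsilon |S|^{2+\epsilon}$, with an effective constant. The exponent $2$ cannot be lowered.
\end{cor}

In terms of elliptic curves, Theorem \ref{thm:main} reads as follows.

\begin{cor}
Suppose $K_1 \neq K_2$. There are $(m^2d_1d_2)^{1/2+o(1)}$ rational primes $p$ such that $E_1$ and $E_2$ have $m$-isogenous reductions at some prime above $p$.
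\end{cor}

For the numbers factored by Gross and Zagier \cite{GZ} we can remove the $o(1)$. Write $\chi_i := \leg{d_i}{\cdot}$.

\begin{thm}\label{thm:order}
Let $m=1$, let $d_1,d_2$ be coprime and fundamental, and put $D := d_1d_2$. For large $D$,
$$
\omega(N) \asymp \left( \frac{D}{\log D} \cdot \frac{L(1,\chi_1)L(1,\chi_2)}{L(1,\chi_1\chi_2)} \right)^{1/2}
$$
with absolute constants. Moreover, there is an absolute $\delta>0$ such that a proportion at least $\delta$ of the primes dividing $N$ exceed $D^{1/2+\delta}$.
\end{thm}

\begin{rmk}
Unlike Li's theorem, ours say nothing when $K_1=K_2$. A single Galois orbit then leads to a quadratic polynomial in two variables with large coefficients. We have not been able to prove a level of distribution for it that would give the expected exponent.
\end{rmk}

We now describe the method, for $m=1$. Li compares $\log N$ with a value of a higher Green's function. We construct prime factors of $N$ directly. In \cite{GZ}, and for general discriminants in the work of Lauter and Viray \cite{LV}, these primes divide the numbers $D-x^2$ with $|x|<\sqrt D$. Under suitable local conditions, $x$ yields a prime factor of $N$ if exactly one prime inert in both fields divides $D-x^2$. Removing such primes is a sieve problem of dimension $1/2$, so we can remove all of them up to $D^{1/2-\epsilon}$. At most two remain, and Hilbert reciprocity says that their number is odd. This pairing of the half-dimensional sieve with a parity constraint goes back to Iwaniec; see \cite{Iw} and \cite[Chapter 14]{FI}.

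Two further ingredients are needed for arbitrary discriminants. The first is a criterion for $p \mid N$ that refers to one Galois orbit and allows non-maximal orders (Proposition \ref{prop:crit}). Its proof uses the Hermitian form on supersingular isogenies studied by Howard and Yang \cite{HY}, and a comparison of torus orbits with Galois orbits like that in \cite[\S 3.2]{Li}. The criterion prescribes $\leg{x}{\ell}$ at the primes $\ell$ dividing both discriminants, and the product of these primes can be as large as the range of $x$. The second ingredient deals with this. It is a large sieve inequality for roots of quadratic congruences, uniform in the discriminant (Lemma \ref{lem:ls}), modelled on that of Fouvry and Iwaniec \cite{FoI} for $\nu^2+1$. For Theorem \ref{thm:order} we also bound the number of prime factors near $\sqrt D$, in the manner of Hooley \cite{Hoo}, using an estimate of Duke, Friedlander and Iwaniec \cite{DFI}.

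\section{Isomorphic Reductions of CM Elliptic Curves}
In this section and the next, $m=1$, $K_1 \ne K_2$, $D := d_1d_2$ and $X := \sqrt D$. Thus $D$ is not a square. The letters $\ell$ and $p$ denote primes. Put
$$
\Pc := \{\ell \ge 5 : \chi_1(\ell) \neq 1,\ \chi_2(\ell) \ne 1\},
$$
and let $g$ be the product of the primes $\ell \ge 5$ dividing both $d_1$ and $d_2$. These primes lie in $\Pc$.

\subsection{Local Conditions}
Write $[a,b,c]$ for the form $au^2+buv+cv^2$. Let $q_i$ be the primitive positive definite form with $q_i(z_i,1)=0$. It represents a unit over every $\Zb_\ell$, and it represents all units if $\ell \nmid 2d_i$. To $q=[a,b,c]$ we attach the matrix
$$
A_q := \begin{pmatrix} -b & 2a \\ -2c & b \end{pmatrix} = \begin{pmatrix} 2a & b \\ b & 2c \end{pmatrix}\begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}.
$$
Then $\SL_2$-equivalence of forms corresponds to $\SL_2$-conjugacy of matrices. Also, $A_{q_i}$ is the matrix of multiplication by $\sqrt{d_i}$ on $\Lambda_i := \Zb z_i+\Zb$ in the basis $(z_i,1)$, where $\sqrt{d_i}$ has positive imaginary part.

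Call $x \in \Zb$ \emph{good at} $\ell$ if there are units $a_i \in \Zb_\ell^\times$, represented by $q_i$ over $\Zb_\ell$, and $w \in \Zb_\ell$ such that
\begin{equation}\label{eq:good}
d_2a_1^2 + 2xa_1a_2 + d_1a_2^2 = w^2 .
\end{equation}

\begin{lemma}\label{lem:good}
If $x$ is good at $\ell$, then the Hilbert symbol $(d_1, x^2-D)_\ell$ equals $1$, and
$$
x = -\tfrac12 \tr(\gamma^{-1}A_{q_2}\gamma A_{q_1}) \quad\text{for some } \gamma \in \SL_2(\Zb_\ell).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:good} we have $a_1^2(x^2-D) = (d_1a_2+xa_1)^2 - d_1w^2$, which gives the first claim. The form $q_i$ is $\SL_2(\Zb_\ell)$-equivalent to some $q_i' = [a_i,b_i,c_i]$. The number
$$
x' := -\tfrac12\tr(A_{q_2'}A_{q_1'}) = 2a_1c_2+2a_2c_1-b_1b_2
$$
satisfies
$$
d_2a_1^2 + 2x'a_1a_2 + d_1a_2^2 = (a_1b_2-a_2b_1)^2 .
$$
A unipotent substitution changes $b_2$ by any element of $2\Zb_\ell$. When $\ell=2$, we have $w \equiv d_1+d_2 \equiv a_1b_2-a_2b_1 \pmod 2$. So we can always arrange that $a_1b_2-a_2b_1=w$, and then $x'=x$.
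\end{proof}

\begin{lemma}\label{lem:local}
There are an integer $x_0$ and signs $\xi_\ell$, for $\ell \mid g$, such that $x$ is good at $\ell$ in each of the following cases:
\begin{enumerate}
\item $\ell \in \{2,3\}$ and $x \equiv x_0 \pmod{48}$;
\item $\ell \ge 5$ and $\ell \notin \Pc$;
\item $\ell \ge 5$ and $\ell \nmid g(D-x^2)$;
\item $\ell \mid g$ and $\leg{x}{\ell} = \xi_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix units $a_1, a_2$ represented by $q_1,q_2$. For $\ell=3$, one class of $x$ modulo $3$ makes the left side of \eqref{eq:good} congruent to $1$ modulo $3$. For $\ell=2$, take $w_0 \in \{1,2\}$ with $w_0 \equiv d_1+d_2 \pmod 2$. One class of $x$ modulo $16$ makes the left side congruent to $w_0^2$ modulo $32$. In both cases it is a square.

(2) By symmetry we may assume that $d_1=\theta^2$ with $\theta \in \Zb_\ell^\times$. Fix a unit $a_2$ represented by $q_2$. Since $\ell \ge 5$, there is $\mu \in \Zb$ with $\mu^2 \not\equiv d_2$ and $\theta\mu \not\equiv x \pmod \ell$. Then $a_1 := 2a_2(x-\theta\mu)/(\mu^2-d_2)$ is a unit, and \eqref{eq:good} holds with $w = \theta a_2+\mu a_1$.

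(3) We may assume that $\ell \nmid d_1$. The conic \eqref{eq:good} in the variables $(a_1:a_2:w)$ is smooth modulo $\ell$. Of its $\ell+1 \ge 6$ points, at most four have $a_1a_2=0$. Lift another one to $\Zb_\ell$, and scale it so that $q_2$ represents $a_2$.

(4) Fix $a_1,a_2$ and put $\xi_\ell := \leg{2a_1a_2}{\ell}$. The left side of \eqref{eq:good} is then a non-zero square modulo $\ell$.
\end{proof}

\subsection{A Global Criterion}

\begin{prop}\label{prop:crit}
Let $p \nmid 2D$ be inert in $K_1$ and in $K_2$. If some integer $x$ with $x^2<D$ is good at every $\ell \ne p$, then $p \mid N$.
\end{prop}

\begin{proof}
Put $M := K_1K_2$ and $F := \Qb(\sqrt D)$, where $\sqrt D = -\sqrt{d_1}\sqrt{d_2}$. The element $t := \frac12(1+x/\sqrt D)$ of $F$ is totally positive. The prime $p$ splits in $F$. As $t$ is integral above $p$ and has trace $1$, it is a unit at some prime $\pf \mid p$ of $F$. Fix a prime $\Pf$ of $\overline{\Qb}$ above $\pf$. Take $E_i = \Cb/\Lambda_i$, and let $\bar E_i$ be its good reduction at $\Pf$. This curve is supersingular. Let $\alpha_i$ denote the endomorphism $\sqrt{d_i}$.

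The space $U := \mathrm{Hom}(\bar E_1,\bar E_2)\otimes\Qb$ has dimension $4$. The field $M = K_1\otimes K_2$ acts on it by $(k_1\otimes k_2)f = k_2 \circ f\circ k_1$, so $\dim_M U=1$. For the positive definite form $\langle f,f'\rangle := \frac12\tr(\hat f' f)$, the adjoint of $\mu \in M$ is $\bar\mu$. Define $Q(f) \in F$ by requiring $\Tr_{F/\Qb}(\lambda Q(f)) = \langle \lambda f,f\rangle$ for all $\lambda \in F$. Then $Q(\mu f) = \mu\bar\mu\, Q(f)$, and $Q(f)$ is totally positive for $f \ne 0$. Explicitly,
$$
Q(f) = \frac12\Big(\deg f + \frac{x(f)}{\sqrt D}\Big), \qquad x(f) := -\tfrac12\tr(\hat f\alpha_2f\alpha_1).
$$

We first show that $Q$ represents $t$. For $\ell \ne p$, reduction identifies the Tate module $T_\ell\bar E_i$ with $\Lambda_i\otimes\Zb_\ell$, compatibly with $\alpha_i$ and with the Weil pairing. The bases $(z_i,1)$ have the same orientation. They therefore identify $U\otimes\Qb_\ell$ with the $2\times2$ matrices over $\Qb_\ell$, in such a way that $\deg=\det$ and $\hat f$ is the adjugate of $f$. Lemma \ref{lem:good} now provides $f_\ell \in U\otimes\Qb_\ell$ with
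\begin{equation}\label{eq:fl}
Q(f_\ell)=t, \qquad f_\ell(T_\ell\bar E_1) = T_\ell\bar E_2 .
\end{equation}
Any two supersingular curves are linked by an isogeny of degree prime to $p$. Let $f_0 \in U$ be one. The endomorphism $-\hat f_0\alpha_2f_0\alpha_1$ and its dual both act on the tangent space of $\bar E_1$ as $\sqrt D\deg f_0$ modulo $\Pf$. Hence $x(f_0) \equiv \sqrt D \deg f_0$ and $Q(f_0) \equiv \deg f_0 \pmod{\pf}$.

It follows that $t/Q(f_0)$ is a unit at $\pf$, where $M/F$ is unramified. So it is a local norm from $M$ at $\pf$. It is also a local norm at the real places and, by \eqref{eq:fl}, at all finite places not above $p$. By reciprocity it is a local norm at the one remaining place. Hasse's norm theorem now gives $f \in U$ with $Q(f)=t$. In particular $\deg f=1$.

Next we make $f$ integral by passing to a Galois conjugate. For almost all $\ell$ we may take $f_\ell=f$ in \eqref{eq:fl}. For every $\ell \neq p$ we have $f = u_\ell f_\ell$, with $u_\ell \in M\otimes\Qb_\ell$ and $u_\ell\bar u_\ell=1$. Let $\tau_i$ generate $\mathrm{Gal}(M/K_i)$, so that $\tau_1\tau_2$ is complex conjugation. By Hilbert's Theorem 90 we can write $u_\ell = r_\ell/\bar r_\ell$, with $r_\ell=1$ for almost all $\ell$. Let $s$ be the finite idele of $M$ with $s_p=1$ and $s_\ell = \tau_2(r_\ell)$, and put $s_i := \Nm_{M/K_i}(s)$. Then $s_{2,\ell}/s_{1,\ell} = \tau_2(s_\ell)/\tau_1(s_\ell) = u_\ell$. Therefore
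\begin{equation}\label{eq:lattices}
f(s_{1,\ell}T_\ell\bar E_1) = s_{2,\ell}T_\ell\bar E_2 \qquad (\ell \ne p).
\end{equation}
Put $E_i' := \Cb/s_i\Lambda_i$. We use the main theorem of complex multiplication \cite[Theorem 5.7]{Shi} and the compatibility of the Artin map with norms. They show that a single automorphism $\sigma$, the Artin symbol of $s^{-1}$ over $M$, satisfies $j(E_i') = j_i^\sigma$ for both $i$.

The identity of $\Cb$ induces prime-to-$p$ quasi-isogenies $E_i \to E_i'$. They turn $f$ into a quasi-isogeny $f' : \bar E_1' \to \bar E_2'$ whose degree is a $p$-adic unit. By \eqref{eq:lattices}, $f'$ is an isomorphism on $T_\ell$ for all $\ell \neq p$. So $p^nf'$ is an isogeny of degree $p^{2n}$ for some $n$. As $\bar E_1'$ is supersingular, this isogeny has the same kernel as $p^n$. Thus $\bar E_1' \cong \bar E_2'$, and $\Pf$ divides $(j_1-j_2)^\sigma$.
\end{proof}

\begin{rmk}
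The signs $\xi_\ell$ distinguish between Galois orbits. Take $q_1=[1,1,4]$ and $q_2=[1,0,5]$, so that $D=300$, $g=5$ and $\xi_5=-1$. Here $j_2-j_1 = (1455025+651755\sqrt5)/2$, whose norm from $\Qb(\sqrt5)$ is $-5^3\cdot13^2\cdot37^2\cdot59$. The prime $59=(D-8^2)/4$ occurs, and $\leg85=-1$. The prime $71=(D-4^2)/4$ is also inert in both fields, but $\leg45=1$ and it does not occur.
\end{rmk}

\section{Sieving the Gross--Zagier Polynomial}
Let $\rho(k)$ be the number of roots of $x^2 \equiv D \pmod k$. For $\ell \in \Pc$ we have $\rho(\ell)=2$ if $\ell \nmid D$, and $\rho(\ell)=1$ otherwise. Put
$$
V := \prod_{\ell \in \Pc,\ \ell \le X}\Big(1-\frac{\rho(\ell)}{\ell}\Big) \gg (\log X)^{-2}.
$$
Fix a smooth function $\psi \ge 0$ with compact support in $(0,1)$ and integral $1$. Write $\ebf(t) := e^{2\pi i t}$ and $\hat\psi(\xi) := \int\psi(t)\ebf(-\xi t)\,dt$. With $x_0$ and $\xi_\ell$ as in Lemma \ref{lem:local}, define
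$$
c_x := \psi\Big(\frac xX\Big)\prod_{\ell \mid g}\Big(1+\xi_\ell\leg{x}{\ell}\Big) \quad\text{if } x \equiv x_0 \!\!\pmod{48},
$$
and $c_x := 0$ otherwise. Then $0 \le c_x \ll 2^{\omega(g)} \ll_\epsilon X^\epsilon$.

\subsection{Level of Distribution}

\begin{lemma}\label{lem:ls}
Let $\Delta$ be a positive integer that is not a square, and let $Y,T \ge 1$. For any complex numbers $b_h$,
$$
\sum_{Y \le k<2Y}\ \sum_{\substack{\nu \bmod k\\ \nu^2\equiv\Delta \bmod k}}\Big|\sum_{|h|\le T}b_h\,\ebf\Big(\frac{h\nu}{k}\Big)\Big|^2 \ll_\epsilon \Delta^\epsilon\big(Y+T\sqrt\Delta\big)\sum_{|h| \le T}|b_h|^2 .
$$
\end{lemma}

\begin{proof}
Put $\lambda := \sqrt\Delta/Y$ and fix $\theta \in \Rb$. We count the pairs of integers $(k,\nu)$ with $Y\le k<2Y$, $k \mid \nu^2-\Delta$ and $|\nu/k-\theta|\le\lambda$. Such a pair is determined by the integral form $f := [k,-2\nu,(\nu^2-\Delta)/k]$. For real $u,v$ we have
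$$
|f(u,v)| = \Big|k\Big(u-\frac{\nu v}{k}\Big)^2-\frac{\Delta v^2}{k}\Big| \le 5\sqrt\Delta\,P(u,v), \qquad P(u,v) := \frac{(u-\theta v)^2}{\lambda}+\lambda v^2 .
$$
The form $P$ is positive definite of determinant $1$. So $\Zb^2$ has a basis $e_1,e_2$, independent of $(k,\nu)$, with $P(e_1)P(e_2)\le 4/3$. In this basis $f=[a,2b,c]$, where
$$
|b| \le 5\sqrt{\Delta P(e_1)P(e_2)} \le 6\sqrt\Delta, \qquad ac=b^2-\Delta \ne 0 .
$$
By the divisor bound there are $O(\Delta^{1/2+\epsilon})$ such forms.

Consequently an arc of length $1/T$ in $\Rb/\Zb$ contains $\ll \Delta^\epsilon(\sqrt\Delta+Y/T)$ of the points $\nu/k$, counted with multiplicity. We may therefore split these points into $O(\Delta^\epsilon(\sqrt\Delta+Y/T))$ sets, each $1/T$-spaced. Applying the large sieve \cite[Theorem 7.7]{IK} to each set proves the lemma.
\end{proof}

\begin{prop}\label{prop:level}
For $1 \le Y \le X$, and with $k$ running over squarefree integers prime to $6$,
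$$
\sum_{k \le Y}\Big|\sum_{x:\ k \mid D-x^2}c_x-\frac{X\rho(k)}{48k}\Big| \ll_\epsilon X^{1/2+\epsilon}Y^{1/2}.
$$
\end{prop}

\begin{proof}
Expanding the product in $c_x$ writes the inner sum as a signed sum, over the $O(X^\epsilon)$ divisors $r$ of $g$, of
$$
S_r(k) := \sum_{\substack{x\equiv x_0 \bmod 48\\ k \mid D-x^2}}\leg xr\psi\Big(\frac xX\Big).
$$
We have $S_1(k) = X\rho(k)/48k+O(\rho(k))$, and these errors sum to $O(Y^{1+\epsilon})$. It remains to bound the sum of $|S_r(k)|$ over a dyadic range $Y \le k<2Y$, for $r>1$.

Note that $r^2 \mid D$, and put $\Delta := D/r^2$. If $(k,r)>1$, every $x$ in the sum shares a factor with $r$, so $S_r(k)=0$. Otherwise the roots of $x^2\equiv D \pmod k$ are the classes $r\nu$ with $\nu^2\equiv\Delta \pmod k$. Poisson summation modulo $48rk$ gives
$$
S_r(k) = \frac{G_r}{48r}\leg{48k}{r}\sum_\nu\sum_{h \ne 0}\frac Xk\hat\psi\Big(\frac{hX}{48rk}\Big)\leg hr\ebf\Big(\frac{h\,\overline{rk}\,x_0}{48}\Big)\ebf\Big(\frac{h\,\overline{48}\,\nu}{k}\Big).
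$$
Here $G_r$ is a Gauss sum, of modulus $\sqrt r$, and a bar denotes the inverse modulo the denominator.

The terms with $|h|>T := X^\epsilon rY/X = X^\epsilon Y/\sqrt\Delta$ are negligible, so we may assume $T \ge 1$. Write $h=48h'+h_0$ with $0 \le h_0<48$. For fixed $h_0$, the product of the two exponentials is $\ebf(h'\nu/k)$ times a factor of modulus $1$ independent of $h'$. To separate $h$ from $k$ we use
$$
\frac Xk\hat\psi\Big(\frac{hX}{48rk}\Big) = \int_0^{X/Y}\psi\Big(\frac{ku}{X}\Big)\ebf\Big(-\frac{hu}{48r}\Big)du .
$$
Up to a negligible error, we obtain
$$
\sum_{Y\le k<2Y}|S_r(k)| \ll \frac{X}{Y\sqrt r}\ \sup_{|b_{h'}|\le1}\ \sum_{k}\sum_\nu\Big|\sum_{|h'|\le T}b_{h'}\,\ebf\Big(\frac{h'\nu}{k}\Big)\Big|,
$$
where the $b_{h'}$ do not depend on $k$ or $\nu$. There are $O(Y^{1+\epsilon})$ pairs $(k,\nu)$. By Cauchy--Schwarz and Lemma \ref{lem:ls}, the right side is
$$
\ll X^{O(\epsilon)}\frac{X}{Y\sqrt r}\Big(Y\cdot Y\cdot\frac{rY}{X}\Big)^{1/2} = X^{1/2+O(\epsilon)}Y^{1/2}. \qedhere
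$$
\end{proof}

\subsection{The Half-Dimensional Sieve}
We recall two standard results. Let $P$ be a product of distinct primes below $y$. Let $\beta$ be multiplicative with $0\le\beta(\ell)<1$, and put $V_P := \prod_{\ell\mid P}(1-\beta(\ell))$. \emph{Sieve weights of level} $y^s$ are numbers $|\lambda_k^\pm|\le1$, supported on the divisors $k\le y^s$ of $P$, such that
$$
\sum_{k\mid n}\lambda_k^- \le 1_{(n,P)=1} \le \sum_{k \mid n}\lambda_k^+ \quad\text{for all } n.
$$
Write $V_P^\pm := \sum_k\lambda_k^\pm\beta(k)$.

\smallskip
\noindent\emph{Fundamental lemma} \cite[Lemma 6.3]{IK}. Suppose that $\beta(\ell)\le\min(4/\ell,2/3)$ and $s\ge2$. Then there are weights of level $y^s$ with $V_P^\pm = V_P(1+O(e^{-s}))$.

\smallskip
\noindent\emph{Half-dimensional sieve} \cite[Theorems 11.12, 11.13 and Chapter 14]{FI}. Suppose that
\begin{equation}\label{eq:half}
\prod_{\ell\mid P,\ u\le\ell<v}(1-\beta(\ell))^{-1} \le \Big(\frac{\log v}{\log u}\Big)^{1/2}\Big(1+\frac{L}{\log u}\Big) \qquad (2\le u<v).
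\end{equation}
Then for $1\le s\le2$ there are weights of level $y^s$ with
$$
V_P^+\le V_P\big(f^+(s)+O_L((\log y)^{-1/6})\big), \qquad V_P^-\ge V_P\big(f^-(s)-O_L((\log y)^{-1/6})\big),
$$
where
$$
f^+(s) = 2\sqrt{\frac{e^\gamma}{\pi s}}, \qquad f^-(s) = \sqrt{\frac{e^\gamma}{\pi s}}\int_1^s\frac{dt}{\sqrt{t(t-1)}} .
$$

Condition \eqref{eq:Z} is used only in the next lemma.

\begin{lemma}\label{lem:primes}
Let $0<\eta<1$ and assume \eqref{eq:Z} with $A=5/\eta$. If $X$ is large in terms of $\eta$ and $X^\eta\le u<v\le X$, then
$$
\sum_{\ell\in\Pc,\ u\le\ell<v}\frac{\rho(\ell)}{\ell} = \frac12\log\frac{\log v}{\log u}+O\Big(\frac1{\log u}\Big).
$$
\end{lemma}

\begin{proof}
Let $\chi$ be the primitive character inducing $\chi_1$, $\chi_2$ or $\chi_1\chi_2$. It is non-principal, its conductor is at most $X^2$, and $L(s,\chi)$ is a factor of $\zeta_{K_1K_2}(s)/\zeta(s)$. Consider its non-trivial zeros $\varrho$ of height at most $(\log X)^5$. By \eqref{eq:Z} and the functional equation, they satisfy $\Re\varrho\ge1/\log X$, so that $\sum 1/|\varrho| \ll (\log X)^2$. They also satisfy $|t^\varrho|\le t(\log X)^{-5}$ for $X^\eta\le t\le X$. For such $t$, the truncated explicit formula \cite[\S19]{Dav} gives
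$$
\sum_{n\le t}\Lambda(n)\chi(n)\ll t(\log X)^{-3}.
$$
By partial summation, $\sum_{u\le\ell<v}\chi(\ell)/\ell\ll_\eta(\log X)^{-3}$. For $\ell\nmid6g$ we have
\begin{equation}\label{eq:density}
1_{\Pc}(\ell)\rho(\ell) = \tfrac12(1-\chi_1(\ell))(1-\chi_2(\ell)).
\end{equation}
At most $2/\eta$ primes $\ell\ge X^\eta$ divide $D$, so the lemma follows from Mertens' theorem.
\end{proof}

For $0<\epsilon\le1/10$, let $\Sc_\epsilon$ be the set of $x$ with $c_x>0$ such that every prime of $\Pc$ dividing $D-x^2$ is at least $X^{1-3\epsilon}$ and does not divide $D$.

\begin{prop}\label{prop:sieve}
There is $A=A(\epsilon)$ such that, if \eqref{eq:Z} holds and $X$ is large in terms of $\epsilon$, then
$$
\sum_{x\in\Sc_\epsilon}c_x \ge \frac{\sqrt\epsilon}{100}\,XV .
$$
\end{prop}

\begin{proof}
Let $\eta \le \epsilon/2$ be small in terms of $\epsilon$, and put $A=5/\eta$. Let $P_1$ be the product of the primes of $\Pc$ below $X^\eta$, and $P_2$ the product of those in $[X^\eta,X^{1-3\epsilon})$. Take $\beta(k)=\rho(k)/k$.

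For $P_1$ we use the fundamental lemma with level $X^\epsilon$. For $P_2$, Lemma \ref{lem:primes} gives \eqref{eq:half} with an absolute $L$, and we use the half-dimensional sieve with level $X^{1-2\epsilon}$. Here $s=(1-2\epsilon)/(1-3\epsilon)$ lies in $[1+\epsilon,8/7]$, so $f^-(s)\ge\sqrt\epsilon$ and $f^+(s)\le2$.

Let $\theta_i^-\le\theta_i\le\theta_i^+$ be the resulting bounds for $\theta_i(n) := 1_{(n,P_i)=1}$. Since $\theta_1^+\ge0$, we have
$$
\theta_1\theta_2 = \theta_1^+\theta_2-(\theta_1^+-\theta_1)\theta_2 \ge \theta_1^+\theta_2^--(\theta_1^+-\theta_1^-)\theta_2^+ .
$$
Evaluate this at $D-x^2$, multiply by $c_x$ and sum over $x$. All moduli are at most $X^{1-\epsilon}$, so Proposition \ref{prop:level} gives
\begin{align*}
\sum_{(D-x^2,P_1P_2)=1}c_x &\ge \frac X{48}\Big(V_{P_1}^+V_{P_2}^--(V_{P_1}^+-V_{P_1}^-)V_{P_2}^+\Big)-O_\epsilon(X^{1-\epsilon/3})\\
&\ge \frac X{48}V_{P_1}V_{P_2}\Big(\sqrt\epsilon-O(e^{-\epsilon/\eta})-o(1)\Big).
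\end{align*}
Now $V_{P_1}V_{P_2}\ge V$, and we choose $\eta$ so that the term $O(e^{-\epsilon/\eta})$ is at most $\sqrt\epsilon/4$. Finally, at most two primes $\ell\ge X^{1-3\epsilon}$ divide $D$. Each divides $D-x^2$ for at most $X^{3\epsilon}$ integers $x\in(0,X)$, and discarding these has a negligible effect.
\end{proof}

\begin{prop}\label{prop:prime}
For each $x\in\Sc_\epsilon$ there is a prime $p(x)\ge X^{1-3\epsilon}$ that divides both $N$ and $D-x^2$. Moreover, $(D-x^2)/p(x)$ has no prime factor in $\Pc$.
\end{prop}

\begin{proof}
If $\ell\mid g$, then $\ell\nmid x$ by the definition of $\Sc_\epsilon$, and $c_x>0$ forces $\leg x\ell=\xi_\ell$. So by Lemma \ref{lem:local}, $x$ is good at every prime except possibly the primes of $\Pc$ dividing $D-x^2$. These do not divide $2D$ and are inert in both fields. Counted with multiplicity there are at most two of them, because $X^{3(1-3\epsilon)}>D$.

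At such a prime, $(d_1,x^2-D)_\ell = (-1)^{\mathrm{ord}_\ell(D-x^2)}$. The symbol is $1$ at every other prime by Lemma \ref{lem:good}, and it is $-1$ at the real place. By Hilbert reciprocity the total multiplicity is odd, and hence equal to $1$. The single prime $p(x)$ divides $N$ by Proposition \ref{prop:crit}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We begin with the lower bound for $m=1$. By \eqref{eq:qrh}, condition \eqref{eq:Z} holds for any fixed $A$ once $X$ is large. Proposition \ref{prop:sieve} then gives
$$
|\Sc_\epsilon| \gg_\epsilon 2^{-\omega(g)}X(\log X)^{-2}.
$$
A prime $p\ge X^{1-3\epsilon}$ divides $D-x^2$ for at most $2(X^{3\epsilon}+1)$ integers $x\in(0,X)$. So for large $X$, the primes $p(x)$ of Proposition \ref{prop:prime} take at least $X^{1-4\epsilon}$ distinct values. As $\epsilon$ is arbitrary, this is the required bound.

For general $m$, replace $z_2$ by an equivalent point so that $q_2=[a,b,c]$ has $(a,m)=1$. Then $mz_2$ is a root of the primitive form $[a,bm,cm^2]$, of discriminant $m^2d_2$. By \eqref{eq:modpol}, $j(z_1)-j(mz_2)$ divides $\varphi_m(j_1,j_2)$ in the ring of algebraic integers. Every prime dividing its norm therefore divides $N$. The pair $(z_1,mz_2)$ has the same CM fields and the same value of $X$, so the case $m=1$ applies.

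The middle inequality in \eqref{eq:main} is trivial. For the last one, note that $\varphi_m$ has degree $O(m^{1+\epsilon})$. By Cohen \cite{Coh}, the logarithm of its largest coefficient is also $O(m^{1+\epsilon})$. Each pair of conjugates $(j_1',j_2')$ arises from at most four embeddings of $H$. Hence
$$
\log N \ll m^{1+\epsilon}\prod_{i=1}^2\ \sum_{j_i'}\big(1+\log^+|j_i'|\big).
$$
The singular modulus of a reduced form $[a,b,c]$ of discriminant $d$ satisfies $1+\log^+|j|\ll\sqrt{|d|}/a$. The number of such forms with a given $a\le\sqrt{|d|}$ is $O(a^\epsilon\gcd(a,d))$. So the $i$th sum is $O(|d_i|^{1/2+\epsilon})$, and $\log N\ll X^{1+2\epsilon}$. All constants used are effective. \qed

\section{Proof of Theorem \ref{thm:order}}
Now $D$ is a fundamental discriminant, $g=1$, and $\chi := \chi_1\chi_2$ is primitive modulo $D$. For each of $\chi_1,\chi_2,\chi$, the explicit formula and \eqref{eq:qrh} show that the Euler product over $\ell\le X$ has the same order as the $L$-value at $1$. By \eqref{eq:density},
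$$
V^2 \asymp \frac{L(1,\chi_1)L(1,\chi_2)}{L(1,\chi)\log X}.
$$
It therefore suffices to show that $\omega(N)\ll XV$, and that $\gg XV$ prime factors of $N$ exceed $X^{1+\epsilon}$ for some absolute $\epsilon>0$. This part of the argument needs only \eqref{eq:Z}, for an absolute $A$.

\subsection{The Upper Bound}
We use \cite[Theorem 1.3]{GZ} and the evaluation of its factors given there. For each prime $p\ge5$ dividing $N$, there is $|x|<X$ such that $p$ is the only prime of $\Pc$ dividing $D-x^2$ to an odd power. Distinct primes thus have distinct $x$. If $p\ge X^{1/8}$, then no $\ell\in\Pc$ below $X^{1/8}$ divides $D-x^2$ exactly once.

Put $\beta(\ell) := \rho(\ell)/\ell-\rho(\ell^2)/\ell^2$. For squarefree $k$ prime to $6$, the number of $|x|<X$ such that every $\ell\mid k$ divides $D-x^2$ exactly once is $2X\beta(k)+O(k\rho(k))$. The fundamental lemma with level $X^{1/4}$ gives $\omega(N)\ll XV+X^{2/3}\ll XV$.

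\subsection{The Lower Bound}
We need the following estimate \cite[Theorem 1.1]{DFI}. Let $D>0$ be fundamental and let $h,q,Y\ge1$. Let $f$ be smooth and supported in $[Y,2Y]$, with $|f(t)|\le1$ and $t^2|f''(t)|\le1$. Then
\begin{equation}\label{eq:dfi}
\sum_{c\equiv0\bmod q}f(c)\sum_{\substack{\nu\bmod c\\ \nu^2\equiv D\bmod c}}\ebf\Big(\frac{h\nu}{c}\Big) \ll h^{1/4}\big(Y+h\sqrt D\big)^{3/4}D^{1/8-1/1331},
\end{equation}
with an absolute constant.

Put $\kappa := 10^{-4}$. Fix a smooth $\phi\ge0$, supported in $[1,2]$, with $\phi\ge1$ on $[5/4,7/4]$. Let $X^{0.99}\le Y\le X^{1+\kappa}$. Consider the triples of positive integers $(x,k,n)$ with $kn=D-x^2$, weighted by $\phi(k/Y)\psi(x/X)$. Let $B(u,v)$ be the total weight of those with $u\mid k$ and $v\mid n$.

\begin{lemma}\label{lem:B}
Let $\gamma$ be the multiplicative function with $\gamma(\ell^a) = \rho(\ell^a)\ell^{1-a}/(\ell+1)$. There is $\Lc>0$ such that
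$$
B(u,v) = X\Lc\,\gamma(uv)+O(X^{1-2\kappa})
$$
for all squarefree $u,v\le X^\kappa$ prime to $6$. Moreover,
\begin{equation}\label{eq:L}
\Lc\prod_{5\le\ell<X^{\kappa/2}}\Big(1-\frac{\rho(\ell)}\ell\Big) \ll \frac1{\log X}.
\end{equation}
\end{lemma}

\begin{proof}
Put $c=kv$. Poisson summation in $x$ gives
$$
B(u,v) = \sum_{h\in\Zb}\ \sum_{c\equiv0\bmod uv}\phi\Big(\frac c{vY}\Big)\frac Xc\hat\psi\Big(\frac{hX}c\Big)\sum_{\nu^2\equiv D\bmod c}\ebf\Big(\frac{h\nu}c\Big).
$$
As $c\le2X^{1+2\kappa}$, the terms with $|h|>X^{3\kappa}$ are negligible. The function $\xi\hat\psi(\xi)$ is Schwartz, so for $h\ne0$ the weight on $c$ satisfies the hypotheses of \eqref{eq:dfi} up to an absolute constant. The innermost sum is even in $h$. Hence the terms with $h\ne0$ contribute $\ll X^{1+6\kappa-2/1331}\ll X^{1-2\kappa}$.

For $h=0$, let $q$ be prime to $6$. Since $D$ is fundamental, comparing Euler factors gives
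$$
\sum_{c\equiv0\bmod q}\frac{\rho(c)}{c^s} = C(s)\frac{\zeta(s)L(s,\chi)}{\zeta(2s)}\prod_{\ell^a\|q}\frac{\rho(\ell^a)\ell^{-as}}{1+\ell^{-s}} .
$$
Here $C(s)$ is a factor at $2$ with $C(1)>0$. Both $C(s)$ and the last product are holomorphic and absolutely bounded for $\Re s\ge3/4$. Burgess's bound \cite{Bur} and convexity give $L(s,\chi)\ll|s|D^{3/32+\epsilon}$ on $\Re s=3/4$. We apply Mellin inversion and move the contour to that line. For every $Y'\ge X^{0.99}$ this yields
\begin{equation}\label{eq:mellin}
\sum_{c\equiv0\bmod q}\phi\Big(\frac c{Y'}\Big)\frac{\rho(c)}c = \Lc\,\gamma(q)+O(X^{-1/20}), \qquad \Lc := \frac{C(1)L(1,\chi)}{\zeta(2)}\int\phi(t)\frac{dt}t .
\end{equation}
Taking $q=uv$ and $Y'=vY$ proves the first claim. Summing \eqref{eq:mellin} with $q=1$ over dyadic $Y'\in[X,X^2]$ gives
$$
\Lc\log X \ll \sum_{c\le2X^2}\frac{\rho(c)}c \ll \prod_{\ell\le2X^2}\Big(1+\frac{\rho(\ell)}\ell\Big).
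$$
As $\rho(\ell)\le2$, the primes $\ell\ge X^{\kappa/2}$ contribute a bounded factor, and \eqref{eq:L} follows.
\end{proof}

Say that a prime $5\le\ell<X^{\kappa/2}$ \emph{removes} $(x,k,n)$ if $\ell\mid k$, or if $\ell\in\Pc$ and $\ell\mid n$. Let $r\le X^\kappa$ be a product of distinct such primes. By inclusion--exclusion and Lemma \ref{lem:B}, the triples removed by every $\ell\mid r$ have total weight
$$
X\Lc\,\beta(r)+O(3^{\omega(r)}X^{1-2\kappa}).
$$
Here $\beta$ is multiplicative, with $\beta(\ell)=\gamma(\ell)$ for $\ell\notin\Pc$ and $\beta(\ell)=2\gamma(\ell)-\gamma(\ell^2)$ for $\ell\in\Pc$. Note that $\beta(\ell)\le4/(\ell+1)$. Up to a factor $1+O(\ell^{-2})$, the number $1-\beta(\ell)$ equals $1-\rho(\ell)/\ell$ in the first case and its square in the second. By the fundamental lemma with level $X^\kappa$ and by \eqref{eq:L}, the triples that are not removed have total weight
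\begin{equation}\label{eq:upper}
\ll X\Lc\prod_{5\le\ell<X^{\kappa/2}}(1-\beta(\ell))+X^{1-\kappa/2} \ll \frac{XV}{\log X}.
\end{equation}

Now let $\epsilon\le\kappa$, and take $x\in\Sc_\epsilon$ with $p(x)\le X^{1+\epsilon}$. By Proposition \ref{prop:prime}, the triple $(x,p(x),(D-x^2)/p(x))$ is not removed. For large $X$, the range $[X^{1-3\epsilon},X^{1+\epsilon}]$ is covered by $O(\epsilon\log X)$ intervals $[5Y/4,7Y/4]$. So by \eqref{eq:upper}, the sum of $c_x$ over these $x$ is at most $C_0\epsilon XV$, with $C_0$ absolute. Proposition \ref{prop:sieve} now gives
$$
\sum_{x\in\Sc_\epsilon,\ p(x)>X^{1+\epsilon}}c_x \ge \Big(\frac{\sqrt\epsilon}{100}-C_0\epsilon\Big)XV .
$$
Fix $\epsilon$ so small that the bracket is positive. The weights $c_x$ are bounded, since $g=1$. A prime $p>X$ divides $D-x^2$ for at most two integers $x\in(0,X)$. Hence $N$ has $\gg XV$ distinct prime factors exceeding $X^{1+\epsilon}$. \qed

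\end{document}
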